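\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\what}{\widehat}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Hol}{{\rm Hol}}
\newcommand{\PO}{{\rm P}\Omega}

\newtheorem{conj}{Conjecture}
\newtheorem{theoremm}{Theorem}
\renewcommand{\thetheoremm}{\Alph{theoremm}}
\newtheorem{corr}[theoremm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[conj]{Remark}

\begin{document}

\title{On the minimal intersections of Sylow subgroups in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and fix a Sylow $p$-subgroup $H_p$ for each prime $p$. Lisi and Sabatini have conjectured that a single element $x \in G$ makes all of the intersections $H_p \cap H_p^x$ inclusion-minimal. This is known for simple groups, for symmetric groups and for certain soluble groups. We prove that in every finite group a single element works for all odd primes, and that these intersections can be taken to have the least possible order. We also prove the full conjecture, including the prime $2$, for every group with trivial Fitting subgroup whose socle avoids a fixed finite set of simple groups. A key step is to show that minimal Sylow intersections for distinct odd primes always commute.
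\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $H$ and $K$ be Sylow $p$-subgroups of $G$. Then $H \cap K$ contains $O_p(G)$, and following \cite{LS} we say that $G$ has property $(*)_p$ if equality holds for some pair. This property holds for groups of odd order \cite{Ito} and for simple groups \cite{MZ}, but it fails for $S_3 \wr C_2$ with $p=2$ and for $A_4 \wr C_3$ with $p=3$. The almost simple groups for which it fails are determined in \cite{Z,BH1}. In general, let us call the pair $(H,K)$ \emph{minimal} if $H \cap K$ is inclusion-minimal in $\{H \cap K^g : g \in G\}$.

The following conjecture is Problem 21.26 in the \emph{Kourovka Notebook}. We write $\pi(G)$ for the set of prime divisors of $|G|$.

\begin{conj}[Lisi \& Sabatini \cite{LS}, 2025]\label{c:ls}
Let $G$ be a finite group and let $H_p$ be a Sylow $p$-subgroup for each $p \in \pi(G)$. Then there is an $x \in G$ such that every pair $(H_p,H_p^x)$ is minimal.
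\end{conj}

Lisi and Sabatini proved this for metanilpotent groups of odd order and for large alternating and symmetric groups. Burness and Huang \cite{BH2} proved it for all non-alternating simple groups, and thereby settled a conjecture of Vdovin on nilpotent subgroups. More recently, Huang, Lisi, Rizzoli and Sabatini \cite{HLRS} have dealt with the remaining alternating and symmetric groups. They also handle the soluble groups all of whose quotients have $(*)_p$ for every $p$, which includes the groups of odd order.

Our first result places no restriction on $G$.

\begin{theoremm}\label{t:odd}
Let $G$ be a finite group. For each odd $p \in \pi(G)$, let $H_p$ and $K_p$ be Sylow $p$-subgroups and let $g_p \in G$. Then there is an $x \in G$ such that, for each of these primes, $H_p \cap K_p^x$ is $H_p$-conjugate to a subgroup of $H_p \cap K_p^{g_p}$.
\end{theoremm}

In particular, the conclusion of Conjecture \ref{c:ls} holds at the odd primes for every finite group. Moreover, one element minimises all of the orders $|H_p \cap K_p^x|$ with $p$ odd. Our second result includes the prime $2$.

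\begin{theoremm}\label{t:all}
There is an absolute constant $c$ with the following property. Let $G$ be a finite group with trivial Fitting subgroup, and assume that every simple direct factor of its socle has order at least $c$. Then for any Sylow $p$-subgroups $H_p$ and $K_p$, $p \in \pi(G)$, there is an $x \in G$ such that every pair $(H_p,K_p^x)$ is minimal. In particular, Conjecture \ref{c:ls} holds for $G$.
\end{theoremm}

Nothing is assumed about the quotient by the socle, and $(*)_2$ is not required. For example, the theorem covers all but finitely many almost simple groups. It also yields the following extension of \cite[Theorem 1.1]{HLRS}, which is the case $R=G$.

\begin{corr}\label{c:good}
Let $G$ be a finite group with soluble radical $R$, and assume that every simple direct factor of the socle of $G/R$ has order at least $c$. If $G/N$ has $(*)_p$ for all $p$ and all normal subgroups $N \leqs R$ of $G$, then Conjecture \ref{c:ls} holds for $G$.
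\end{corr}

Theorem \ref{t:odd} has a consequence for nilpotent subgroups, which generalises \cite[Corollary 1.3]{HLRS}. Here $F(G)$ denotes the Fitting subgroup.

\begin{corr}\label{c:nilp}
Let $A$ and $B$ be nilpotent subgroups of a finite group $G$. Assume that $(|A|,|B|)$ is odd and that $G$ has $(*)_p$ for every Mersenne prime $p$ dividing $(|A|,|B|)$. Then $A \cap B^x \leqs F(G)$ for some $x \in G$.
\end{corr}

We prove Theorem \ref{t:odd} by induction along a chief series. As in \cite{HLRS}, an abelian chief factor leads to a problem about translated vectors. In that paper, the hypothesis on quotients ensures that the groups acting on the chief factor generate a nilpotent group. We show that for odd primes this is automatic. Define
\[
M_p(G) = \langle H \cap K \,:\, \mbox{$(H,K)$ is a minimal pair of Sylow $p$-subgroups of $G$} \rangle,
\]
which is a normal subgroup of $G$. Subgroups generated by minimal intersections were introduced by Zenkov (see the discussion in \cite[Section 1]{BH1}).

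\begin{theoremm}\label{t:comm}
If $G$ is a finite group and $p,q$ are distinct odd primes, then $M_p(G)$ and $M_q(G)$ commute.
\end{theoremm}

A colouring argument reduces the non-abelian chief factors to a statement about the holomorph of a simple group. To prove it, we use the probabilistic method of Liebeck and Shalev \cite{LSh}. For inner automorphisms we rely on the estimates in \cite{BH2,HLRS}, some of which were obtained by computer. These estimates count each subgroup of order $p$ exactly $p-1$ times, and this leaves room for the outer automorphisms. Our proofs depend on the classification of finite simple groups.

\begin{remk}
We do not prove Conjecture \ref{c:ls} in full. There are two obstacles to including $p=2$ in Theorem \ref{t:odd}. First, Theorem \ref{t:comm} is false for this prime, as $S_3 \wr C_2$ shows. Second, our estimates for involutions are only asymptotic, and we do not give a value for $c$.
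\end{remk}

\noindent \textbf{Notation.} Simple groups are non-abelian and are named as in \cite{KL}. We write $(m)_p$ and $|G|_p$ for the $p$-parts of $m$ and $|G|$. Logarithms are base $2$. For $y \in {\rm PGL}(V)$, we write $\nu(y)$ for the codimension of the largest eigenspace of a lift of $y$, over the algebraic closure.

\section{Preliminaries}

\subsection{Normal subgroups}\label{ss:normal}

Let $N$ be a normal subgroup of a finite group $G$, and use bars for images in $\bar{G} = G/N$. Let $H$ and $K$ be Sylow $p$-subgroups of $G$.

\begin{lem}\label{l:lift}
The following hold.
\begin{itemize}
\item[{\rm (i)}] If $\bar{H} \cap \bar{K}^h \leqs \bar{H} \cap \bar{K}^g$, then $H \cap K^{hn} \leqs H \cap K^g$ for some $n \in N$.
\item[{\rm (ii)}] If $(H,K)$ is minimal, then $H \cap K = H \cap L$ for a Sylow $p$-subgroup $L$ such that $(\bar{H},\bar{L})$ is minimal. In particular, $\overline{M_p(G)} \leqs M_p(\bar{G})$.
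\end{itemize}
\end{lem}

\begin{proof}
Set $M = HN \cap K^hN$, so that $M \leqs K^gN$. Both $K^h \cap M$ and $K^g \cap M$ are Sylow $p$-subgroups of $M$ supplementing $N$, so $(K^h \cap M)^n = K^g \cap M$ for some $n \in N$. Since $H \cap K^{hn} \leqs M$, part (i) follows. For (ii), choose $h$ such that $(\bar{H},\bar{K}^h)$ is minimal and $\bar{H} \cap \bar{K}^h \leqs \bar{H} \cap \bar{K}$, and apply (i) with $g=1$.
\end{proof}

The $p$-group
\[
E = E(H,K) = \{(a,b) \in K \times H \,:\, aN = bN\}
\]
acts on the set $N$ by $n \mapsto a^{-1}nb$. The second projection maps the stabiliser of $n$ isomorphically onto $H \cap K^n$. The kernel of the action consists of the pairs $(a,a) \in E$ with $a \in C_G(N)$, and the image of $E$ in $\bar{G}$ is $D = \bar{H} \cap \bar{K}$.

Suppose $N$ is an elementary abelian $r$-group, written additively. If $p=r$, then $E$ is transitive. Otherwise, $E$ is a group of affine maps with a fixed point $-t$, and the stabiliser of $v$ is the preimage of $C_D(v+t)$.

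Now suppose $N = \prod_{i \in I} T_i$ is a direct product of simple groups. Identifying $T_i$ with $N/C_N(T_i)$, we get an action of $E$ on the disjoint union of the $T_i$, which permutes the $T_i$ and induces the given action on $N$. The stabiliser of $T_i$ induces a $p$-subgroup of the holomorph
\[
\Hol(T_i) = \{ t \mapsto a^{-1}tb \,:\, a,b \in \Aut(T_i), \; aT_i = bT_i \}.
\]

\subsection{Colourings}

Let $(X_i)_{i \in I}$ be a finite family of disjoint finite sets. We say that a group \emph{acts on the family} if it acts on $\bigcup_i X_i$ and permutes the $X_i$. It then acts on $I$ and on $\prod_i X_i$. For one prime, the next lemma is a list version, for $p$-groups, of Gluck's theorem on set stabilisers in groups of odd order \cite{Gl}.

\begin{lem}\label{l:col}
For each $p$ in a finite set of odd primes, let $E_p$ be a $p$-group acting on $(X_i)_{i \in I}$, and assume that the groups induced on $I$ commute with each other. Let $Y_i \subseteq X_i$ be subsets, none of which is contained in an orbit of any $E_p$. Then there is a point $y \in \prod_i Y_i$ whose stabiliser in each $E_p$ acts trivially on $I$.
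\end{lem}

\begin{proof}
Call the $E_p$-orbit of $y_i$ the \emph{$p$-colour} of $i$. An element of $E_p$ fixing $y$ preserves the $p$-colouring of $I$.

First let $P$ be a Sylow $p$-subgroup of the symmetric group on $p^h$ points, and give each point a list of two colours. Call a colouring from these lists \emph{rigid} if its stabiliser in $P$ is trivial. We claim that there are two rigid colourings that are inequivalent under $P$, and that a rigid colouring still exists if the colour of one point is prescribed. This is clear for $h=0$. For $h>0$, write $P = P_0 \wr C_p$, with the prescribed point (if any) in the first block. By induction, we can colour each block rigidly for $P_0$, with the second block inequivalent to the first. The result is rigid. Two inequivalent choices on the third block give different multisets of equivalence classes of blocks, and the claim follows.

The $E_p$ induce a nilpotent group on $I$, and by treating its orbits separately we may assume it is transitive. Fix $i_0 \in I$ and let $I_p$ be its $E_p$-orbit. The sets $I_p \setminus \{i_0\}$ are pairwise disjoint, and an element of $E_p$ that is trivial on $I_p$ is trivial on $I$. So it suffices to choose $y_{i_0}$ arbitrarily and apply the claim to each $I_p$.
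\end{proof}

When there are many colours, we can allow $p=2$ and drop the commutativity.

\begin{lem}\label{l:lll}
Let $\emptyset \ne Y_i \subseteq X_i$ for $i \in I$. For each $p$ in a finite set of primes, let $E_p$ be a $p$-group acting on a subfamily $(X_i)_{i \in I_p}$. Assume that for $i \in I_p$, no $E_p$-orbit contains more than $|Y_i|/100$ points of $Y_i$. Then there is a point $y \in \prod_i Y_i$ such that, for each $p$, the stabiliser of $(y_i)_{i \in I_p}$ in $E_p$ acts trivially on $I_p$.
\end{lem}

\begin{proof}
Choose the $y_i \in Y_i$ uniformly and independently. Embed the group induced by $E_p$ in a Sylow $p$-subgroup $P$ of ${\rm Sym}(I_p)$, which has a nested system of blocks of $p$-power size. For a block $B$ of size $b \geqs 2$, let $\mathcal{A}_B$ be the event that the $p$-colouring of $B$ is preserved by a fixed-point-free permutation of $B$ induced by an element of $P$. There are at most $(b!)_p < 2^b$ such permutations, each with at most $b/2$ cycles, so $\mathcal{A}_B$ has probability at most $2^b100^{-b/2} = 5^{-b}$.

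Taking all the primes together, each $i \in I$ lies in at most one block of each size $b \geqs 2$. Since $\sum_{b \geqs 2} 4^{-b} = 1/12$ and $5^{-b} < 4^{-b}(11/12)^b$, the Lov\'{a}sz Local Lemma \cite[Lemma 5.1.1]{AS} applies with weights $4^{-b}$. Hence some $y$ avoids every $\mathcal{A}_B$. This suffices, because an element $1 \ne w \in P$ has no fixed points on a minimal $w$-invariant block on which it acts non-trivially.
\end{proof}

\subsection{Linear groups}

The next lemma is closely related to \cite[Proposition 2.3]{HLRS}, where the existence of regular orbits is a hypothesis.

\begin{lem}\label{l:lin}
Let $A = \prod_p A_p$ be a nilpotent group of odd order, let $V$ be an irreducible $\mathbb{F}_rA$-module with $r$ prime, and let $t_p \in V$ for $p \in \pi(A)$. Exclude the case where $r=2$ and $A$ induces a non-trivial $p$-group on $V$ for a Mersenne prime $p$. Then there is a vector $v \in V$ such that $C_{A_p}(v+t_p) = C_{A_p}(V)$ for all $p$.
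\end{lem}

\begin{proof}
We may assume $A \ne 1$ is faithful. Write $V = \bigoplus_{i \in I} W_i$, induced from a primitive module $W$ for a subgroup $B$, and set $w = |W|$. The group $B/C_B(W)$ is nilpotent of odd order and its abelian normal subgroups are cyclic. So it is cyclic, and hence semiregular on $W \setminus \{0\}$. Its order is divisible by every $p \in \pi(A)$, since otherwise the sum of the $A_p$-orbit of a non-zero vector in $W$ would be a non-zero fixed vector for $A_p$. Therefore every $p \in \pi(A)$ divides $w-1$, and our hypothesis implies that $w-1$ is not a prime power.

Let $A_p$ act on $V$ by $v \mapsto (v+t_p)^a - t_p$. This is induced by an action on the family $(W_i)$, in which each orbit meets $W_i$ in at most $(w-1)_p \leqs (w-1)/2$ points. Let $Y_i$ be the set obtained from $W_i$ by deleting the components of the vectors $-t_p$. Then $|Y_i| \geqs w - |\pi(A)| > (w-1)/2$, so Lemma \ref{l:col} provides $v \in \prod_i Y_i$ such that $C_{A_p}(v+t_p)$ stabilises every $W_i$. This centraliser fixes a non-zero vector in each $W_i$, so it is trivial.
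\end{proof}

\section{Simple groups}

Let $T$ be a finite simple group. For each prime $p$, let $\Gamma_p$ be an arbitrary Sylow $p$-subgroup of $\Hol(T)$, so $|\Gamma_p| = |T|_p^2\,|\Out(T)|_p$. A point of $T$ is \emph{$p$-regular} if its stabiliser in $\Gamma_p$ is trivial. In this section we prove the following.

\begin{prop}\label{p:simple}
Let $T$ be a finite simple group.
\begin{itemize}
\item[{\rm (i)}] If $T \ne \PO_8^+(3)$, then the set $Y$ of points that are $p$-regular for all odd $p$ satisfies $|Y| > |\Gamma_p|$ for all odd $p$.
\item[{\rm (ii)}] If $T = \PO_8^+(3)$, then every left coset of a Sylow $3$-subgroup of $T$ contains a set $Y$ of points that are $p$-regular for all $p \geqs 5$, with $|Y| > |\Gamma_p|$ for all $p \geqs 5$.
\end{itemize}
\end{prop}

We can write $\Gamma_p = \{(a,b) \in S_p' \times S_p : aT = bT\}$, where $S_p$ and $S_p'$ are $T$-conjugate Sylow $p$-subgroups of $\Aut(T)$. Then $t$ is $p$-regular if and only if $S_p \cap (S_p')^t = 1$. For uniformly random $t \in T$, let $Q_p(T)$ be the probability that this intersection contains an element of order $p$ in $T$, and let $\eta_p(T)$ be the probability that it contains one outside $T$.

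A $T$-class $\mathcal{C}$ meets $S_p \cap (S_p')^t$ in an expected number $|\mathcal{C} \cap S_p|^2/|\mathcal{C}|$ of elements. As in \cite{BH2}, let $\what{Q}_p(T)$ be the sum of these numbers over the classes of elements of order $p$ in $T$. Then
\begin{equation}\label{e:slack}
Q_p(T) \leqs \what{Q}_p(T)/(p-1).
\end{equation}
Similarly, a union of classes of size at least $b$, which meets $S_p$ in at most $a$ elements, contributes at most $a^2/b$. To bound $\eta_p(T)$, we need only one generating coset for each subgroup of order $p$ in $S_pT/T$, and each coset meets $S_p$ in $|T|_p$ elements.

We regard $A_5$, $A_6$ and $A_8$ as alternating groups, the Tits group as sporadic, ${\rm U}_3(3)$ as a group in characteristic $3$, and ${\rm L}_3(2)$, ${\rm L}_2(8)$ and ${\rm U}_4(2)$ as groups in characteristic $2$. Suppose $T$ is of Lie type over $\mathbb{F}_q$ in characteristic $r$. Let $\ell$ be the rank of the ambient algebraic group and let $U{:}J$ be a Borel subgroup of $T$, with unipotent radical $U$. The points $t$ with $S_r \cap (S_r')^t \cap T = 1$ form a translate $\Omega$ of the big Bruhat cell, and
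\[
|\Omega| = |U|^2|J| \geqs (1-q^{-1})^{\ell}|T|.
\]
Set $\delta = |\Omega|/|T|$ if $r$ is odd, and set $\delta = 1$ for all other simple groups. Let $\pi'$ be the set of odd primes, with $r$ removed if $T$ is of Lie type.

\subsection{Inner automorphisms}

\begin{lem}\label{l:inner}
We have $\sum_{p \in \pi'} Q_p(T) < \delta/2$.
\end{lem}

\begin{proof}
By \eqref{e:slack}, it suffices to have $\sum_{p \in \pi'} \what{Q}_p(T) < \delta$. For groups of Lie type, the proofs of \cite[Theorems 3.1 and 4.1]{BH2} establish the inequality
\[
\sum_{p \ne r} \what{Q}_p(T) < |\Omega|/|T|,
\]
written there as $\Sigma(T)<1$, unless $T$ is ${\rm L}_3(2)$, ${\rm U}_4(2)$, $\Omega_8^+(2)$ or ${\rm L}_4(3)$. For these four groups the exact values of $Q_p(T)$ are given in \cite[Section 4]{BH2}. The sum over $\pi'$ is less than $0.17$, $0.495$, $0.05$ and $10^{-4}$ respectively, and $\delta = 729/2080$ in the last case.

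For sporadic groups, the required bound appears in the proofs of \cite[Lemma 3.2 and Theorem 5.1]{BH2}. For $A_n$ we have $\sum_p \what{Q}_p(T)<1$, by \cite[Remark 5.3]{BH2} if $11 \leqs n \leqs 50$ and by \cite[Theorem 3.7]{HLRS} if $n>40$. Finally, $Q_p(A_n)$ is unchanged if we allow $t$ to range over $S_n$. Counting by cycle type, \eqref{e:slack} then gives the bounds $0.27$, $0.43$, $0.16$, $0.09$, $0.29$, $0.11$ for $n = 5, \ldots, 10$.
\end{proof}

\subsection{Outer automorphisms}

Set $\eta(T) = \sum_{p \in \pi'} \eta_p(T)$ and
\[
\mathcal{A} = \{{\rm L}_3(4),\, {}^3D_4(2),\, {}^2E_6(2)\}, \quad
\mathcal{B} = \{{\rm L}_2(8),\, {\rm U}_3(8),\, {\rm U}_6(2),\, {\rm U}_9(2),\, \Omega_8^+(2)\}.
\]

\begin{lem}\label{l:outer}
Let $T$ be of Lie type. Then $\eta(T) \leqs \delta/8$ if $T \notin \mathcal{A} \cup \mathcal{B}$, and $\eta(T)<2/5$ if $T \in \mathcal{A}$. In addition, $\eta(T) \to 0$ if $\ell$ is bounded and $q \to \infty$.
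\end{lem}

\begin{proof}
Assume $T \notin \mathcal{B}$. An element $y \in \Aut(T) \setminus T$ of order $p \in \pi'$ is a diagonal automorphism, a triality (graph or graph-field) automorphism, or a field automorphism. We refer to \cite[Chapter 4]{GLS} and \cite[Chapter 3]{BG} for their centralisers. The first two types do not occur for the same $T$, so for $T \notin \mathcal{A}$ it suffices to show that each type contributes at most $\delta/16$. The asymptotic claim will be clear from the bounds.

\medskip
\noindent \emph{Case 1. Diagonal automorphisms}
\medskip

Here one coset suffices for each $p$. If $T = E_6^{\e}(q)$, then $p=3$, $|T|_3 \leqs 27(q+1)^6$ and $|y^T| > (q-1)q^{31}$. The contribution is less than $1/5$ if $q=2$, and less than $\delta/16$ otherwise.

Now let $T = {\rm L}_n^{\e}(q)$, where $p$ divides $(n,q-\e)$, so $n \ne 4$ and $q \ne 3$. Set $m = (q-\e)_p$. Then $S_p \cap {\rm PGL}_n^{\e}(q)$ is the image of a monomial group $C_m \wr P$, with $P$ a Sylow $p$-subgroup of $S_n$, and
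\[
|T|_p \leqs p^{-1}\big(mp^{1/(p-1)}\big)^{n-1}.
\]
The elements with $\nu(y)=1$ are diagonal matrices. We need only one class of them, and it meets $S_p$ in $n$ elements. So the contribution from $p$ is at most
\begin{equation}\label{e:diag}
\frac{n^2(q+1)}{q^{n-1}(q^n-1)} + \theta,
\end{equation}
where $\theta$ accounts for the elements with $\nu(y) \geqs 2$.

If $n=3$, these elements have centraliser of order $3(q^2+\e q+1)$ in ${\rm PGL}_3^{\e}(q)$, and $|T|_3 = m^2$. If $n \geqs 5$, then $|y^T| > \frac{1}{2}(q+1)^{-1}q^{4n-7}$. Finally, suppose $q=2$, so $p=3$ and $n \geqs 12$. An element with $\nu(y) \leqs 3$ has a lift fixing all but at most four basis vectors, so $S_3$ contains at most $3^5\binom{n}{4}$ such elements, while $|y^T| > \frac{1}{3}2^{8n-32}$ if $\nu(y) \geqs 4$. We may therefore take
\[
\theta = \begin{cases}
3m^4/\big(q^3(q^2-1)(q-\e)\big) & \mbox{if $n=3$} \\
2(q+1)|T|_p^2\,q^{7-4n} & \mbox{if $n \geqs 5$, $q \geqs 4$} \\
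3^{11}\binom{n}{4}^2 2^{8-4n} + 3|T|_3^2\,2^{32-8n} & \mbox{if $q=2$.}
\end{cases}
\]
For fixed $q$ and $n \geqs 5$, these bounds decrease with $n$ faster than $(1-q^{-1})^{n-1}$, and the product of the numbers $m$ divides the odd part of $q-\e$. Summing \eqref{e:diag} over $p$, we get less than $0.13$ for ${\rm L}_3(4)$ and less than $\delta/16$ otherwise. The closest cases are ${\rm U}_5(4)$, ${\rm U}_{12}(2)$ and ${\rm U}_3(5)$, where the sums are less than $0.059$, $0.04$ and $0.031$.

\medskip
\noindent \emph{Case 2. Triality automorphisms}
\medskip

Here $p=3$ and $T = \PO_8^+(q)$ or ${}^3D_4(q)$. At most three cosets are needed. We have $|T|_3 \leqs 3m^4$ with $m = (q^2-1)_3$, and $|C_T(y)| \leqs |G_2(q)|$. So the contribution is at most
\[
\frac{108m^8}{q^6(q^4-1)^2},
\]
which is less than $\delta/16$ for $q \geqs 4$. For ${}^3D_4(2)$ there is one coset, and we get $81^2/17472 < 2/5$.

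\medskip
\noindent \emph{Case 3. Field automorphisms}
\medskip

Write $q = q_0^p$. Let $X = {\rm Inndiag}(T)$, let $X_0$ be the corresponding group over $\mathbb{F}_{q_0}$ and set $d = |X:T|$. At most $(d)_p$ cosets are needed and $|C_T(y)| \leqs |X_0|$, so $p$ contributes at most
\[
f_p = d\,|X|_p^2\,|X_0|/|X|.
\]
There is only one relevant prime $p$ if $q<2^{15}$, and there are fewer than $\log q$ in general.

For the Suzuki and Ree groups we have $|X|_p \leqs (2q)^{\ell/2}$, with $|X|_3 = 1$ for Suzuki groups, and this gives $f_p < 1/(4q)$. In the other cases, let $W$ be the Weyl group and $k \geqs \ell(\ell+2)$ the dimension of the algebraic group. If $e$ is the order of $q$ modulo $p$, then $(q^e-1)_p = p(q_0^e-1)_p$. So the order formulae give $|X|_p \leqs |W|_p(p(q_0+1))^{\ell}$, and
\begin{equation}\label{e:field}
f_p \leqs 1.1\, d\,|W|_p^2\,\big(p(q_0+1)\big)^{2\ell}q_0^{-(p-1)k}.
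\end{equation}

Suppose $q \ne 8$, so $q \geqs 32$ since $p \ne r$. If $\ell \geqs 2$, then $d|W|_p^2 \leqs 27^{\ell/2}$ and \eqref{e:field} gives $f_p \leqs (2/q)^{\ell}$. If $\ell=1$, it gives $f_p \leqs \min\{0.061, 6/q\}$. For $q=8$ it gives $f_3 < 0.01$, except when $T = {\rm L}_3(8)$, where the same bound follows from $|X|_3 = 9$. In every case $\sum_p f_p \leqs \delta/16$.
\end{proof}

\begin{lem}\label{l:def}
Let $T \ne \PO_8^+(3)$ be of Lie type. If $r$ is odd, then at most $|\Omega|/8$ points of $\Omega$ fail to be $r$-regular. For arbitrary $r$, the proportion of $r$-regular points in $T$ tends to $1$ if $\ell$ is bounded and $q \to \infty$.
\end{lem}

\begin{proof}
After conjugating in $\Hol(T)$, we may assume $S_r = S_r' = U{:}\Phi$, where $\Phi$ is a group of field and graph automorphisms normalising $J$. Then $\Omega = UnJU$, where $n$ represents the longest element of the Weyl group. Since $r$ does not divide $|J|$, we may assume $\Phi$ fixes $n$. Uniqueness in the Bruhat decomposition shows that the points in $UnhU$, with $h \in J$, are $r$-regular if and only if $C_{\Phi}(h)=1$. So the proportion of $\Omega$ that is not $r$-regular is at most $\sum |J:C_J(\phi)|^{-1}$, summed over the subgroups $\langle \phi \rangle$ of order $r$ in $\Phi$. There are at most four terms and each index tends to infinity with $q$, which gives the second claim.

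Let $r$ be odd. If $\phi$ is a field automorphism, with $q = q_0^r$, then the index is at least $(q-1)/(q_0-1) \geqs 13$. If $\phi$ is a triality graph automorphism, then it is at least $q^2+q+1$ for ${}^3D_4(q)$, and it is $(q-1)^2/4 \geqs 16$ for $\PO_8^+(q)$. There is more than one term only if $T = \PO_8^+(q)$ with $q$ a power of $27$, and then all four indices are at least $169$.
\end{proof}

\subsection{Proof of Proposition \ref{p:simple}}

By \cite[Theorem 1.1]{GMN}, an insoluble group with no composition factor ${\rm L}_2(3^f)$ has no self-normalising Sylow $p$-subgroup for $p$ odd. Also, if $S \cap S^x = 1$ for a Sylow subgroup $S$ of a group $G$, then the same holds for all $|N_G(S)||S|$ elements of $N_G(S)xS$ (see \cite[Lemma 2.5]{BH2}). Taking $G = TS_p$, we deduce the following for $p$ odd and $T \not\cong {\rm L}_2(3^f)$:
\begin{equation}\label{e:two}
\mbox{\emph{if $T$ has a $p$-regular point, then it has at least $2|\Gamma_p|$ of them.}}
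\end{equation}

We now prove (i). First assume $\Out(T)$ is a $2$-group. Lemma \ref{l:inner} gives $|Y| > \delta|T|/2$, so it suffices to show that $|T|_p^2 \leqs \delta|T|/2$ for odd $p$. In odd characteristic, this holds because $|T|_p \leqs |U|$ and $|J| \geqs 2$. It is clear for $A_6$, and in the other cases it follows from \eqref{e:two}.

So we may assume $|\Out(T)|$ has an odd prime divisor, and thus $T$ is of Lie type. If $T \notin \mathcal{A} \cup \mathcal{B}$, then Lemmas \ref{l:inner}--\ref{l:def} give
\[
|Y| > \left(1 - \tfrac{1}{2} - \tfrac{1}{8} - \tfrac{1}{8}\right)\delta|T| = \delta|T|/4.
\]
The order formulae show that $|\Gamma_p| \leqs \delta|T|/4$ for all odd $p$. The closest case is $T = {\rm L}_2(27)$ with $p=3$, where $|\Gamma_3| = \frac{3}{13}\delta|T|$. Similarly, if $T \in \mathcal{A}$ then $|Y| > |T|/10 > |\Gamma_p|$.

Now let $T \in \mathcal{B}$. Zenkov \cite{Z} showed that an almost simple group has $(*)_3$ unless its socle is $\PO_8^+(3)$ (see \cite[Theorem 2]{BH1}). So by \eqref{e:two}, there are at least $2|\Gamma_3|$ points that are $3$-regular. No prime $p \geqs 5$ divides $|\Out(T)|$. Hence at most $ab$ points fail to be $p$-regular for some $p \geqs 5$, where
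\[
a = \sum_{p \geqs 5} \frac{(|T|_p-1)^2}{p-1}
\]
and $b$ is the largest order of the centraliser in $T$ of an element of prime order $p \geqs 5$. The values are as follows:
\[
\begin{array}{lccccc} \hline
T & {\rm L}_2(8) & {\rm U}_3(8) & {\rm U}_6(2) & {\rm U}_9(2) & \Omega_8^+(2) \\ \hline
a & 6 & 24 & 20 & 236 & 150 \\
b & 7 & 21 & 30 & 68428800 & 300 \\
|\Gamma_3| & 3^5 & 3^{10} & 3^{13} & 3^{23} & 3^{11} \\ \hline
\end{array}
\]
In each case $ab < |\Gamma_3|$, so $|Y| > |\Gamma_3| \geqs |\Gamma_p|$ for all odd $p$.

Finally, consider (ii), where $|T| = 2^{12} \cdot 3^{12} \cdot 5^2 \cdot 7 \cdot 13$ and $a = 162$. Let $tU$ be the given coset. If $y$ and $z$ have order $p \geqs 5$, then $\{u \in U : y^{tu}=z\}$ is empty or a coset of $C_U(z)$. A proper subsystem of $D_4$ has at most six positive roots, so $|C_U(z)| \leqs 3^6$. Hence at least $3^{12} - 162 \cdot 3^6 > 5^4$ points of $tU$ are $p$-regular for all $p \geqs 5$. \qed

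\section{Odd primes}

In this section we prove Theorems \ref{t:odd} and \ref{t:comm} and Corollary \ref{c:nilp}. Throughout, $N$ is a minimal normal subgroup of $G \ne 1$ and $\bar{G} = G/N$.

\begin{lem}\label{l:cent}
Let $p$ be an odd prime and assume $N$ is not a $p$-group. Then $M_p(G)$ centralises $N$ in each of the following cases:
\begin{itemize}
\item[{\rm (i)}] $N$ is non-abelian and $p \geqs 5$;
\item[{\rm (ii)}] $N$ is abelian, and either $|N|$ is odd or $p$ is not a Mersenne prime;
\item[{\rm (iii)}] $N$ is a $2$-group and, for some odd prime $q \ne p$, the group $M_q(\bar{G})$ commutes with $M_p(\bar{G})$ and acts non-trivially on $N$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(H,K)$ be a minimal pair of Sylow $p$-subgroups. By Lemma \ref{l:lift}(ii), we may assume that $D = \bar{H} \cap \bar{K}$ is contained in $M_p(\bar{G})$. It suffices to find $n \in N$ whose stabiliser in $E(H,K)$ acts trivially on $N$. Indeed, we then have $H \cap K^n \leqs C_{H \cap K}(N)$, and minimality forces $H \cap K$ to centralise $N$.

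In (i), write $N = \prod_i T_i$ and choose for each $i$ a Sylow $p$-subgroup of $\Hol(T_i)$ containing the group induced on $T_i$. By Proposition \ref{p:simple}, the $p$-regular points of $T_i$ do not lie in a single orbit. Now Lemma \ref{l:col} provides $n$.

In (ii) and (iii), we need $v \in N$ with $C_D(v) = C_D(N)$. For (ii), apply Lemma \ref{l:lin} to each irreducible summand of the $D$-module $N$. For (iii), note that $M_q(\bar{G})$ has no non-zero fixed vectors on $N$ and stabilises each homogeneous component $W$ of $N$ as a $D$-module. So some $q$-element $y \in M_q(\bar{G})$ acts non-trivially on $W$, and hence on an irreducible $(D \times \langle y \rangle)$-submodule $W_0$ of $W$. Lemma \ref{l:lin} gives a vector in $W_0$ whose centraliser in $D$ is $C_D(W_0) = C_D(W)$. We take $v$ to be the sum of these vectors over all $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comm}]
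Assume $p<q$. By induction and Lemma \ref{l:lift}(ii), we have $[M_p(G),M_q(G)] \leqs N$. If $N$ is non-abelian, then $M_q(G) \cap N = 1$ by Lemma \ref{l:cent}(i), and we are done.

Suppose $N$ is an $r$-group. By parts (ii) and (iii) of Lemma \ref{l:cent}, after interchanging $p$ and $q$ if necessary, we may assume that $q \ne r$ and $M_q(G)$ centralises $N$. Then for each $g \in M_p(G)$, the map $y \mapsto [g,y]$ is a homomorphism from $M_q(G)$ to $N$. It is trivial, since $M_q(G)$ is generated by $q$-elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:odd}]
We use induction on $|G|$. For each $p$, the group $\bar{H}_p \cap \bar{K}_p^{g_p}$ contains the intersection of a minimal pair with first term $\bar{H}_p$. Apply the theorem to $\bar{G}$ with these minimal intersections as the targets. After multiplying each $g_p$ on the right by an element of $H_p$, we obtain $h \in G$ such that every pair $(\bar{H}_p,\bar{K}_p^h)$ is minimal and
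\[
A_p := \bar{H}_p \cap \bar{K}_p^h \leqs \bar{H}_p \cap \bar{K}_p^{g_p}.
\]
The groups $A_p$ commute with each other by Theorem \ref{t:comm}. By Lemma \ref{l:lift}(i), there exist $n_p \in N$ with $H_p \cap K_p^{hn_p} \leqs H_p \cap K_p^{g_p}$. Set $E_p = E(H_p,K_p^h)$. It suffices to find $n \in N$ such that, for each $p$, the stabiliser of $n$ in $E_p$ is $E_p$-conjugate to a subgroup of the stabiliser of $n_p$. We can then take $x = hn$.

Suppose $N$ is an elementary abelian $r$-group. There is no condition for $p=r$, since $E_r$ is then transitive. Decompose $N$ into irreducible modules for the nilpotent group $\prod_{p \ne r} A_p$, and let $-t_p$ be a fixed point of $E_p$. On each summand to which Lemma \ref{l:lin} applies, use it, with the components of the $t_p$, to choose the component of $n$. On any other summand only one $A_p$ acts non-trivially, and we take the component of $n_p$. Then $C_{A_p}(n+t_p) \leqs C_{A_p}(n_p+t_p)$ for all $p \ne r$, as required.

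Now suppose $N = \prod_{i \in I} T_i$ with each $T_i \cong T$ simple. The groups induced by the $E_p$ on $I$ commute, since they are induced by the $A_p$. For each $i$ and $p$, choose a Sylow $p$-subgroup of $\Hol(T_i)$ containing the group induced on $T_i$.

If $T \ne \PO_8^+(3)$, apply Lemma \ref{l:col} to the sets $Y_i$ from Proposition \ref{p:simple}(i). We get $n \in N$ whose stabiliser in each $E_p$ fixes every $i \in I$ and a $p$-regular point of every $T_i$, so it acts trivially on $N$. If $T = \PO_8^+(3)$, use Proposition \ref{p:simple}(ii) to choose $Y_i$ inside the $i$th component of the coset $n_3(H_3 \cap N)$, and apply Lemma \ref{l:col} to the primes $p \geqs 5$. These primes are dealt with as before, and $n$ lies in the $E_3$-orbit of $n_3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:nilp}]
Let $p$ be an odd prime that is not a Mersenne prime. We first recover the known fact (see \cite{Z}) that $G$ has $(*)_p$, by showing that $M_p(G)$ is a $p$-group. By induction, this holds modulo $N$. If $N$ is not a $p$-group, then it is centralised by $M_p(G)$, by Lemma \ref{l:cent}. So in either case $M_p(G)$ is nilpotent, and it is generated by $p$-elements, as required.

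Now embed the Sylow $p$-subgroups of $A$ and $B$ in Sylow $p$-subgroups $H_p$ and $K_p$ of $G$. By Theorem \ref{t:odd}, there is an $x$ with $H_p \cap K_p^x = O_p(G)$ for every $p$ dividing $(|A|,|B|)$. Then every Sylow subgroup of $A \cap B^x$ lies in $F(G)$.
\end{proof}

\section{The prime two}

We return to the notation of Section 3, and we set $\Gamma_2^0 = (S_2' \cap T) \times (S_2 \cap T) \leqs \Gamma_2$. Call a non-empty set $Y \subseteq T$ \emph{$p$-good} if its points are $p$-regular and no $\Gamma_p$-orbit contains more than $|Y|/100$ of them.

\begin{prop}\label{p:large}
If $|T|$ is sufficiently large, then one of the following holds for every choice of the groups $\Gamma_p$:
\begin{itemize}
\item[{\rm (a)}] some subset of $T$ is $p$-good for all primes $p$;
\item[{\rm (b)}] every regular orbit of $\Gamma_2^0$ has a subset that is $p$-good for all odd primes $p$.
\end{itemize}
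\end{prop}

\begin{proof}
The proof of \cite[Theorem 3.4]{HLRS} gives $\sum_p \what{Q}_p(S_n) < 4/5$ for $n>40$. So if $T = A_n$, then at least a fifth of the points are $p$-regular for all $p$, and (a) holds for large $n$ because $|\Gamma_p| < 4^n$. We may therefore assume $T$ is of Lie type.

\medskip
\noindent \emph{Case 1. Large rank}
\medskip

Let $T$ be classical, with natural module $V$ of dimension $n$. We let $n \to \infty$, and all estimates are uniform in $q$. Fix a prime $p \ne r$, so $|S_p| = q^{O(n)}$, and let $y \in S_p$ have order $p$. If $y \notin {\rm PGL}(V)$, then $|y^T| \geqs q^{c_0n^2}$ for an absolute constant $c_0>0$. Otherwise, set $s = \nu(y)$. The standard bounds on class sizes (see \cite[Section 3]{B}) give $|y^T| \geqs q^{(1-o(1))\ell\max\{s,2\}}$, so $|y^T| \geqs q^{\ell+\ell s/3}$ for large $n$.

We claim that $S_p$ contains at most $(nq)^{O(s)}$ elements of order $p$ with $\nu(y)=s$. This is clear if $s \geqs n/2$. Otherwise, $y$ has a lift of order $p$ with fixed space of codimension $s$, and all of these lifts lie in one Sylow $p$-subgroup of ${\rm GL}(V)$. This subgroup permutes the summands in a decomposition of $V$ into subspaces of dimension $e$, together with at most one smaller summand. Here $e=2$ if $p=2$, and otherwise $e$ is the order modulo $p$ of the size of the field. The summands on which the lift acts non-trivially have total dimension at most $2s$. There are $n^{O(s)}$ choices for these summands, and for each choice the lifts lie in a $p$-group of order $q^{O(s)}$. This proves the claim.

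There are $O(n^2\log q)$ relevant primes, so the proportion of points that fail to be $p$-regular for some $p \ne r$ is at most
\[
O(n^2\log q)\Big(q^{O(n)-c_0n^2} + \sum_{s \geqs 1}(nq)^{O(s)}q^{-\ell-\ell s/3}\Big) = o(q^{-\ell}).
\]
Since $|T| \leqs q^{\ell}|U|^2$, there are $o(|U|^2)$ such points. Also $|\Gamma_p| = o(|U|^2)$ for $p \ne r$. If $r=2$, then a regular orbit of $\Gamma_2^0$ has $|U|^2$ points, so (b) holds. If $r$ is odd, then $|\Gamma_r|/|\Omega| = |\Out(T)|_r/|J| \to 0$, and Lemma \ref{l:def} gives (a).

\medskip
\noindent \emph{Case 2. Bounded rank}
\medskip

Now let $\ell$ be bounded and $q \to \infty$, so $\max_p |\Gamma_p| = o(|T|)$. By \cite[Theorems 3.1 and 4.1]{BH2}, we have $\sum_{p \in \pi'} Q_p(T) \to 0$, and also $Q_2(T) \to 0$ if $r$ is odd and $T \ne {\rm L}_2(q)$. With Lemmas \ref{l:outer} and \ref{l:def}, this gives (a) when $r=2$. For odd $r$, it gives (a) provided the proportion of $2$-regular points is bounded away from zero.

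Assume $r$ is odd and $T \ne {\rm L}_2(q)$. We show that $\eta_2(T) \to 0$. The involutions in $S_2$ lie in $O(1)$ cosets of $T$ and $|T|_2 = O(q^{\ell})$, so the classes of size $\gg q^{2\ell+1}$ contribute $O(q^{-1})$. By \cite[Table 4.5.1 and Proposition 4.9.1]{GLS}, there are two other types of involution, both with class size $\gg q^4$.

The first type consists of the field and graph-field automorphisms of ${\rm L}_3(q)$. Here $q$ is a square, so $|T|_2 = O(q)$. The second consists of the involutions with $\nu(y)=1$ on a natural module for a linear, unitary or orthogonal group, where ${\rm PSp}_4(q)$ and ${\rm L}_4^{\e}(q)$ are also viewed as orthogonal groups. Such an element lifts to a reflection, which acts non-trivially on just one summand of the decomposition in Case 1. A $2$-subgroup of ${\rm GL}_2(q)$ or ${\rm GL}_2(q^2)$ contains $O(q)$ reflections. So both types contribute $O(q^{-2})$.

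\medskip
\noindent \emph{Case 3. $T = {\rm L}_2(q)$ with $q$ odd}
\medskip

Write $q \equiv \e \pmod 4$ with $\e = \pm 1$, and set $m = (q-\e)_2 = |T|_2$. Each of the two classes of involutions in ${\rm PGL}_2(q)$ has size at least $q(q-1)/2$ and meets $S_2$ in at most $m/2+1$ elements. If there are involutory field automorphisms, then $m = O(q^{1/2})$ and they contribute $O(q^{-1/2})$. So if $m \leqs (q+1)/3$, then $Q_2(T)+\eta_2(T) \leqs 1/9+o(1)$ and (a) holds.

Otherwise $m = q-\e$, and $q$ is a prime since $q>9$. We prove (b). Let $\mathcal{O}$ be a regular orbit of $\Gamma_2^0$, so $|\mathcal{O}| = m^2$, and let $Y$ be the set of points in $\mathcal{O}$ that are $p$-regular for all odd $p$. The points that are not $r$-regular map one given point of the projective line to another. As $S_2 \cap T$ fixes no point of the line, they make up at most half of $\mathcal{O}$. For each of the other odd primes, distinct Sylow $p$-subgroups meet trivially, so at most $q+1$ points are not $p$-regular. Hence $|Y| \geqs (1/2-o(1))q^2$.

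Let $C < S_2 \cap T$ be cyclic of order $m/2$. Since $\mathcal{O}$ is a union of $2m$ left cosets of $C$, it suffices to show that for odd $p \in \pi(T)$ and $t \in Y$, each $\Gamma_p$-orbit meets $tC$ in at most two points. Choose $y,y' \in {\rm SL}_2(q)$ of order $p$, with images in $S_p$ and $S_p'$. As these groups are abelian, the function $f(u) = {\rm tr}((y')^uy)$ is constant on $\Gamma_p$-orbits. Set $z = (y')^t$ and diagonalise $C$ over $\mathbb{F}_{q^2}$. For $u = t \cdot {\rm diag}(\lambda,\lambda^{-1})$, we get
\[
f(u) = z_{11}y_{11} + z_{22}y_{22} + z_{21}y_{12}\lambda^2 + z_{12}y_{21}\lambda^{-2}.
\]
So $f$ takes each value at most twice on $tC$, unless $z_{21}y_{12} = z_{12}y_{21} = 0$. Neither $y$ nor $z$ is diagonal, so in the latter case they are both upper triangular or both lower triangular. Since $C$ is a $2$-group, this forces $p=q$ and $\langle y \rangle = \langle z \rangle$, contradicting $t \in Y$.
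\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Choose $c$ so that Proposition \ref{p:large} holds whenever $|T| \geqs c$. Let $N = \prod_{i \in I} T_i$ be the socle of $G$, so $C_G(N)=1$. By \cite{MZ}, there is a $g \in G$ with $H_2 \cap K_2^g \cap N = 1$, and we may choose $g$ so that $(H_2,K_2^g)$ is minimal. Each $E_p = E(H_p,K_p^g)$ acts faithfully on $N$. For all $i$ and $p$, choose a Sylow $p$-subgroup of $\Hol(T_i)$ containing the group induced on $T_i$. Then $E_2$ contains the direct product of the corresponding groups $\Gamma_2^0$, and the identity element of each $T_i$ lies in a regular $\Gamma_2^0$-orbit.

Let $I_2$ be the set of $i$ such that $T_i$ satisfies Proposition \ref{p:large}(a), and set $I_p = I$ for odd $p$. Choose $Y_i$ as in (a) if $i \in I_2$. Otherwise, choose it as in (b), inside the orbit of the identity. Let $n \in \prod_i Y_i$ be given by Lemma \ref{l:lll}. For odd $p$, its stabiliser in $E_p$ acts trivially on $N$, so $H_p \cap K_p^{gn} = 1$.

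The $E_2$-orbit of $n$ contains the point $n'$ obtained by replacing the components outside $I_2$ by the identity. The stabiliser of $n'$ acts trivially on $T_i$ for all $i \in I_2$, so it fixes $1 \in N$. Hence $H_2 \cap K_2^{gn}$ is $H_2$-conjugate to a subgroup of $H_2 \cap K_2^g$. Therefore $(H_2,K_2^{gn})$ is minimal, and we take $x = gn$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:good}]
We follow the inductive argument in \cite{HLRS}. The case $R=1$ is Theorem \ref{t:all}. Otherwise, let $N \leqs R$ be a minimal normal subgroup of $G$, say an $r$-group. By induction, there is an $h \in G$ with $\bar{H}_p \cap \bar{H}_p^h = O_p(\bar{G})$ for all $p$. By $(*)_p$ and Lemma \ref{l:lift}(i), there exist $n_p \in N$ with $H_p \cap H_p^{hn_p} = O_p(G)$. So for $p \ne r$, the group $A_p$ induced by $O_p(\bar{G})$ on $N$ has a regular orbit.

Now \cite[Proposition 2.3]{HLRS} states that if each Sylow subgroup $A_p$ of a completely reducible finite nilpotent linear group has a regular orbit, then for any vectors $t_p$ there is a vector $n$ with $C_{A_p}(n+t_p)=1$ for all $p$. Take $-t_p$ to be a fixed point of $E(H_p,H_p^h)$. Then $H_p \cap H_p^{hn} = O_p(G)$ for all $p \ne r$. The same holds for $p=r$, since $N \leqs H_r$.
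\end{proof}

\end{document}
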